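# Counting the even solutions of a curvature equation on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kuo and Lin characterized, in terms of Painlevé VI transcendents, when a critical curvature equation on a torus has an even solution. We determine the number of even solutions up to an additive error of 2, for all weights, all tori and all positions of the movable singularity. The count is read off from the roots of four explicit polynomials, and both ends of the estimate are attained for every choice of weights. The main new tool is an inequality between any two distinct solutions.

## 1. Introduction

Let $E=\mathbb C/(\mathbb Z+\mathbb Z\tau)$ with $\operatorname{Im}\tau>0$, and put $\omega_0=0$, $\omega_1=1$, $\omega_2=\tau$, $\omega_3=1+\tau$. We use the Weierstrass notation $\wp,\zeta,e_k,\eta_j$, with $\tau\eta_1-\eta_2=2\pi i$. Fix $\mathbf n=(n_0,\dots,n_3)\in\mathbb Z_{\ge0}^4$ and $p\in E\setminus E[2]$, and consider

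$$\Delta u+e^u=8\pi\sum_{k=0}^3n_k\delta_{\omega_k/2}+4\pi(\delta_p+\delta_{-p})\quad\text{on }E.\tag{1}$$

Let $N$ be the number of even solutions.

### Previous results

- Chen, Kuo and Lin [CKL] proved that $N>0$ if and only if $p\in\Omega^{\mathbf n}_\tau$. This is the set of values at $\tau$ of the elliptic Painlevé VI solutions with real monodromy data.
- For $\mathbf n=\mathbf 0$, Chen, Fu and Lin [CFL] proved the sharp bound $N\le3$ and generic nondegeneracy. Rectangular and rhombic tori are studied further in [CFL2, CFLS].
- For the one-source equation $\Delta u+e^u=8\pi n\delta_0$, Chen and Lin [CL] proved that there are at most $n$ even solutions. They show that all of them are nondegenerate and have the same local degree. This fails for (1), already when $\mathbf n=\mathbf 0$.
- For $\mathbf n=(n,0,0,0)$, Kuo and Liang [KL] reduced the non-even families of solutions of (1) to the one-source equation.

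To my knowledge, no upper bound or counting formula for $N$ was known when $\mathbf n\ne\mathbf 0$.

### The invariants

Put $\lambda=\wp(p)$ and $P(x)=(x-e_1)(x-e_2)(x-e_3)$. Let $\mathcal E$ be the set of vectors $\theta=(\theta_0,\dots,\theta_3)$ with $\theta_k=\pm(n_k+\frac12)$ and

$$\theta_0+\theta_1+\theta_2+\theta_3=2m+1,\qquad m=m(\theta)\in\mathbb Z_{\ge0}.$$

Changing one sign changes the parity of the sum, so $\mathcal E$ has four elements. Define $g$ by $2g+2=\sum_{\theta\in\mathcal E}(2m+1)$. Adding the four sums gives, with $|\mathbf n|=\sum n_k$,

$$g=\begin{cases}\max\{2\max_k n_k,\ |\mathbf n|+1\},&|\mathbf n|\text{ even},\\ \max\{2\max_k n_k,\ |\mathbf n|-2\min_k n_k\},&|\mathbf n|\text{ odd}.\end{cases}$$

For $\theta\in\mathcal E$ and $\mu\in\mathbb C$, consider

$$w''+\Big(\sum_{k=1}^3\frac{1-\theta_k}{x-e_k}-\frac1{x-\lambda}\Big)w'+\frac1{P(x)}\Big(m(m-\theta_0)(x-\lambda)-q+\frac{P(\lambda)\mu}{x-\lambda}\Big)w=0,\tag{2}$$

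where $q=P(\lambda)\mu\big(\mu-\sum_{k=1}^3\theta_k/(\lambda-e_k)\big)$.

We show in §3 that (2) has a polynomial solution $w\neq0$ exactly when $\mu$ is a root of an explicit determinant $\Delta_\theta$, of size $m+1$ and degree $2m+1$. For such a root, the differential

$$(\wp-\lambda)\prod_{k=1}^3(\wp-e_k)^{\theta_k-1/2}\,\frac{dz}{w(\wp)^2}\tag{3}$$

has no residues. Let $\gamma_1,\gamma_2$ be its periods along $\omega_1,\omega_2$. The *sign* of the root is the sign of $\operatorname{Im}(\gamma_1\bar\gamma_2)$. Equivalently, reduce (3) to $(a+b\wp)\,dz$ modulo exact forms. By Legendre's relation, the sign is that of

$$\frac{\pi|b|}{\operatorname{Im}\tau}-\Big|a-b\eta_1+\frac{\pi b}{\operatorname{Im}\tau}\Big|.$$

Let $T_+,T_-,T_0$ be the numbers of roots of the four polynomials $\Delta_\theta$ with sign $+,-,0$, counted with multiplicity. Thus $T_++T_-+T_0=2g+2$.

### New results

**Theorem 1.** *For all $\mathbf n$, $\tau$ and $p\notin E[2]$, the following hold.*

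**(a)** *We have*
$$g-T_+-T_0\ \le\ N\ \le\ g-T_++2.$$
*In particular $N\le g+2$, and $p\in\Omega^{\mathbf n}_\tau$ whenever $T_++T_0<g$.*

**(b)** *We have $T_+\le g+1$. If $T_+=g+1$, then $N=1$.*

**(c)** *With at most one exception, every even solution $u$ is nondegenerate: $\Delta+e^u$ has no nonzero even function in its kernel.*

**(d)** *For fixed $\tau$ and almost every $p$, we have $T_0=0$ and $N\in\{g-T_+,\ g-T_++2\}$. For every $\mathbf n$, both values occur on sets of $p$ of positive measure: the first for every $\tau$, and the second for $\tau=ib$ with $b$ large.*

For $\mathbf n=\mathbf 0$ we have $g=1$, which recovers the bound of [CFL]. I do not claim that the value $g+2$ is attained for every $\mathbf n$.

**Example.** Take $\mathbf n=(1,0,0,0)$, $\tau=e^{\pi i/3}$ and $p=(1+\tau)/3$. Then $g=2$, $\lambda=0$ and $\eta_1=\pi/\operatorname{Im}\tau$. Three elements of $\mathcal E$ have $m=0$, and they give the differentials $\wp\,dz/((\wp-e_k)(\wp-e_l))$. Since $1/(\wp-e_k)=(\wp(z-\omega_k/2)-e_k)/(3e_k^2)$, each has $a=0\ne b$. Hence $T_+\ge3$, and (1) has exactly one even solution.

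Combined with [CL] and [KL], the theorem also bounds the solutions that are not even.

**Corollary 2.** *Let $\mathbf n=(n,0,0,0)$ with $n\ge1$. Then (1) has at most $2n+2$ even solutions, and all its solutions lie in at most $4n+2$ one-parameter families.*

The heart of the proof is Theorem 9. Each even solution has a Jacobian $J$, which can have either sign, but $J_1+J_2>0$ for any two distinct solutions.

Finite-part integrals and a degree count are used in [CL] for the one-source equation. Section 5 is an explicit case of the fact that Okamoto's symmetry exchanges the apparent-singularity fibration with the parabolic-bundle fibration (Arinkin–Lysenko; see [LSS]). It uses the rank-three description of that symmetry [B, DR]. I prove what is needed directly.

## 2. The generalized Lamé equation

For $A\in\mathbb C$ consider

$$y''=Iy,\qquad I=A^2+A\kappa(z)+I_0(z),\tag{4}$$

where $\kappa=\zeta(z+p)-\zeta(z-p)-\zeta(2p)$ and

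$$I_0=\sum_{k=0}^3n_k(n_k+1)\big[\wp(z-\tfrac{\omega_k}2)-\wp(p-\tfrac{\omega_k}2)\big]+\tfrac34\big[\wp(z+p)+\wp(z-p)-\wp(2p)\big].$$

We recall some facts from [CKL, §2] and [CKL1]. The solutions of (4) have no logarithms. At $\omega_k/2$ there are two Frobenius solutions, of orders $-n_k$ and $n_k+1$. They have opposite parity and are holomorphic in $A$. At $\pm p$ the exponents are $-\frac12$ and $\frac32$. By substitution, a solution of order $-\frac12$ at $p$ is a multiple of

$$t^{-1/2}\big(1+At+O(t^2)\big),\qquad t=z-p.\tag{5}$$

The functions $\psi=(\wp-\lambda)^{1/2}y$ therefore form a two-dimensional space $V_A$ of meromorphic functions on $\mathbb C$, with poles only over $E[2]$. The reflections $\iota_k:z\mapsto\omega_k-z$ act on $V_A$, and their eigenvectors come from the Frobenius solutions. The translations by $\omega_1,\omega_2$ act by commuting operators $S_1,S_2$ of determinant 1. **These operators are never both scalar** (loc. cit.). We identify $V_A$ with $\mathbb C^2$ by initial values at a base point.

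Call $A$ *parabolic* if both $S_j$ have trace $\pm2$. Near any other parameter there is a holomorphic family of bases $\psi_\pm$ with

$$\psi_\pm(z+\omega_j)=e^{\pm\rho_j}\psi_\pm(z),\qquad\psi_-(z)=\psi_+(-z),\qquad(e^{2\rho_1},e^{2\rho_2})\ne(1,1).$$

The pair $(\rho_1,\rho_2)$ is defined modulo $2\pi i$ and up to a common sign. Call $A$ *unitary* if it is not parabolic and $\operatorname{Re}\rho_1=\operatorname{Re}\rho_2=0$. Put

$$\Phi=\operatorname{Re}\rho_1+i\operatorname{Re}\rho_2,\qquad J=\operatorname{Im}\big(\partial_A\rho_1\,\overline{\partial_A\rho_2}\big).$$

Then $J$ is the real Jacobian of the locally defined map $A\mapsto\Phi(A)$.

The following is shown in [CKL, Theorem 3.1 and its proof]. An even solution $u$ satisfies $u_{zz}-\frac12u_z^2=-2I$ for a unitary $A$, and $e^{-u/2}$ is a monodromy-invariant positive Hermitian form in the solutions of (4). Conversely, each unitary $A$ gives the even solution

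$$u=\log\frac{8|f'|^2}{(1+|f|^2)^2},\qquad f=\psi_+/\psi_-.\tag{6}$$

An invariant Hermitian form is diagonal in the basis $\psi_\pm$. Evenness makes its two coefficients equal, and (1) fixes their value. Hence **$N$ is the number of unitary parameters.**

Near a parabolic parameter $A_0$, choose signs so that $\pm S_j=\exp L_j$, with $L_j$ traceless, holomorphic in $(A,p)$, and nilpotent at $A_0$. The $L_j$ commute, and one of them, which we call $L$, is nonzero at $A_0$. So $L_j=\gamma_jL$, where $(\gamma_1,\gamma_2)$ is $(1,C)$ or $(C,1)$ with $C$ holomorphic. With $\delta=-\det L$, we get

$$(\rho_1,\rho_2)\equiv\sqrt\delta\,(\gamma_1,\gamma_2)\pmod{\pi i}.\tag{7}$$

Let $y_0$ be the solution of (4) corresponding to $\ker L(A_0)$. A second solution is $y_0\int dz/y_0^2$. Hence $dz/y_0^2$ has no residues, and its periods are proportional to $(\gamma_1,\gamma_2)(A_0)$.

## 3. The parabolic parameters

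For any choice of signs $\theta_k=\pm(n_k+\frac12)$, put $\nu_k=\theta_k-\frac12\in\mathbb Z$ and $m=\frac12(\sum_{k=0}^3\theta_k-1)$, and set

$$w=\psi\prod_{k=1}^3(\wp-e_k)^{\nu_k/2}.\tag{8}$$

This function is meromorphic in $z$. As a function of $x=\wp(z)$ it solves a Fuchsian equation with the following data:

- exponents $0,\theta_k$ at $e_k$;
- exponents $0,2$ at $\lambda$, with no logarithm;
- growth $x^m$ and $x^{m-\theta_0}$ at infinity.

Such an equation has the form (2), and the formula for $q$ is the condition that there is no logarithm at $\lambda$. Since $w'(\lambda)=\mu w(\lambda)$, expansion (5) gives $\mu=A/\wp'(p)+\text{const}$.

Now let $\theta\in\mathcal E$ and $t=x-\lambda$. Insert $w=\sum_{i=0}^mw_it^i$ in (2) and multiply by $tP$. The result is a polynomial of degree at most $m+1$, because $x^m$ is an admissible growth at infinity. By the formula for $q$, its $t^1$ coefficient is a multiple of its $t^0$ coefficient. The coefficients of $t^0,t^2,\dots,t^{m+1}$ are $m+1$ linear forms in $w_0,\dots,w_m$. **Let $\Delta_\theta$ be their determinant.**

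The terms of highest degree in $\mu$ are $P(\lambda)\mu w_0$ in the $t^0$ coefficient and $-P(\lambda)\mu^2w_{i-1}$ in the $t^i$ coefficient, $i\ge2$. Therefore $\deg\Delta_\theta=2m+1$. We regard $\Delta_\theta$ as a polynomial in $A$.

**Lemma 3.** *The parabolic parameters are the roots of $\prod_{\theta\in\mathcal E}\Delta_\theta$. At each of them exactly one factor vanishes, and it vanishes to the same order as $\delta$. The differential (3) is a constant multiple of $dz/y_0^2$.*

*Proof.* Let $A_0$ be parabolic. Since $\iota_kL\iota_k=-L$, the line $\ker L(A_0)$ is invariant under every $\iota_k$. So $y_0$ is a Frobenius solution at each $\omega_k/2$. Choose $\theta$ so that its order there is $-\nu_k$.

Then $w$ in (8) is holomorphic and even at $\omega_k/2$ for $k=1,2,3$. These three reflections generate all the maps $z\mapsto\pm z+\omega$ with $\omega$ a period. So $w$ is a polynomial in $\wp$, of degree $m$. Thus $\theta\in\mathcal E$ and $\Delta_\theta(A_0)=0$, and (8) identifies (3) with $dz/y_0^2$.

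Conversely, by the list of exponents, a nonzero polynomial solution of (2) has degree $m$ and does not vanish at any $e_k$. It gives a common eigenvector of $S_1,S_2$ with eigenvalues $\pm1$, so the parameter is parabolic. The common eigenline is unique. Hence $\theta$ is the vector found above, and the matrix defining $\Delta_\theta$ has corank one.

To compare orders, work over $\mathcal O_j=\mathbb C\{A-A_0\}/(A-A_0)^j$. Call a vector *primitive* if it is nonzero at $A_0$. By the Smith normal form, a holomorphic square matrix of corank one at $A_0$ has a primitive null vector over $\mathcal O_j$ exactly when its determinant is zero in $\mathcal O_j$. Its kernel is then free of rank one.

Suppose $\delta=0$ in $\mathcal O_j$, and let $\psi$ generate $\ker L$. Each $\iota_k$ acts on $\psi$ by a scalar of square 1, hence by the same constant sign as at $A_0$. So the component of $\psi$ along the other Frobenius solution vanishes in $\mathcal O_j$. The argument above, applied to each Taylor coefficient in $A-A_0$, shows that $w$ is a polynomial of degree at most $m$ over $\mathcal O_j$. Hence $\Delta_\theta=0$ in $\mathcal O_j$.

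Suppose instead that $\Delta_\theta=0$ in $\mathcal O_j$. Then (2) has a primitive polynomial solution over $\mathcal O_j$. It is congruent to the true solution with the same initial values, so it gives a primitive vector fixed by $\exp L$. Since $\exp L-1$ is an invertible matrix times $L$, we get $\delta=0$ in $\mathcal O_j$. ∎

## 4. Large $A$ and a symplectic identity

**Lemma 4.** *As $A\to\infty$, locally uniformly in $p$, and with a suitable common sign,*

$$\rho_j\equiv A\omega_j+\eta_jp-\tfrac12\omega_j\zeta(2p)+o(1)\pmod{\pi i},\qquad j=1,2.$$

*Proof.* Choose $z_0$ so that the lines $z_0+\mathbb R\omega_j$ avoid the singularities. Put $h=A+\kappa/2$. On these lines $I=h^2+O(1)$, so $\xi=(y+y'/h,\ y-y'/h)^T$ satisfies

$$\xi'=\big(\operatorname{diag}(h,-h)+O(1/|A|)\big)\xi.$$

For each $j$ take $\omega=\pm\omega_j$ with $\operatorname{Re}A\omega\ge0$. By Gronwall's inequality, the transport matrix from $z_0$ to $z_0+\omega$ is

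$$\operatorname{diag}\big(e^{\int h},e^{-\int h}\big)+O\big(e^{\operatorname{Re}A\omega}/|A|\big).$$

For at least one $j$ we have $\operatorname{Re}A\omega\ge c|A|$, with $c=c(\tau)>0$. That matrix has a simple eigenvalue with eigenvector $(1,o(1))^T$. The two matrices commute, so this is an eigenvector of both. Their first rows show that the eigenvalues are $e^{\int h}(1+o(1))$. Finally, $\int_{z_0}^{z_0+\omega_j}\kappa\,dz\equiv2\eta_jp-\omega_j\zeta(2p)$ modulo $2\pi i$. ∎

The next lemma is a case of the known symplectic nature of monodromy maps [I].

**Lemma 5.** *We have $d\rho_1\wedge d\rho_2=-2\pi i\,dA\wedge dp$. In particular $(\partial_A\rho_1,\partial_A\rho_2)\ne(0,0)$. Moreover, $T_0=0$ for almost every $p$.*

*Proof.* The form $d\rho_1\wedge d\rho_2$ does not depend on the choices made. By (7), it equals $\pm\frac12d\delta\wedge dC$ near a parabolic point. So its coefficient is an entire function of $A$. By Lemma 4 and Cauchy's estimates, this coefficient tends to $\eta_2-\tau\eta_1=-2\pi i$ as $A\to\infty$. Liouville's theorem gives the identity.

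It follows that $(\delta,C)$ are local coordinates on the $(A,p)$-space at parabolic points. The roots of sign 0 therefore lie on countably many smooth arcs $\{\delta=0,\ C\in\mathbb R\}$. Their projections to $E$ have measure zero. ∎

## 5. A linear pencil with the same monodromy

Equation (4) is quadratic in $A$ and singular at $\pm p$. We replace it by a system that is linear in $A$ and regular at $\pm p$. Put $e_0=\infty$, $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\sigma_3=\operatorname{diag}(1,-1)$.

**Proposition 6.** *There is a rank-two Fuchsian system*

$$dU/dx=\big(\mathcal A(x)+A\Theta(x)\big)U,\tag{9}$$

*singular only at $e_0,\dots,e_3$, with the following properties.*

1. *The residue at $e_k$ has eigenvalues $a_k/2$ and $b_k/2$, where $a_k,b_k$ are integers of opposite parity. These integers, and the eigenline $\ell_k$ for $a_k/2$, are independent of $A$. For some $k$ we have $b_k-a_k\ne1$.*
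2. *$\operatorname{tr}\Theta=0$ and $\operatorname{tr}\Theta^2=1/(2P(x))$.*
3. *Near each non-parabolic $A$, the pullback of (9) by $x=\wp(z)$ has a fundamental matrix $Y$, meromorphic in $z$ and holomorphic in $A$, with*
$$Y(z+\omega_j)=\pm Y(z)\operatorname{diag}(e^{\rho_j},e^{-\rho_j}),\qquad Y(-z)=Y(z)\sigma_1.$$

*Proof.* Fix $\theta\in\mathcal E$. In this proof, primes denote $d/dx$ and sums run over $1,2,3$. Set

$$c_k=\frac{e_k-\lambda}{P'(e_k)}\neq0,\qquad\alpha_k=\frac{m(e_k-\lambda)^2+P(\lambda)\mu}{P'(e_k)},\qquad\beta_k=\frac{\theta_k-\alpha_k}{c_k}.$$

Then $\sum c_k=0$, $\sum\alpha_k=m$ and $\sum\beta_kc_k=m+1-\theta_0$. Consider the system

$$w'=\sum\frac{W_k}{x-e_k},\qquad v'=\sum\frac{\beta_kW_k}{x-e_k},\qquad W_k=\alpha_kw+c_kv.\tag{10}$$

Its matrix $\mathcal B$ has residues of rank one and trace $\theta_k$. Its first row is

$$\mathcal B_{11}=\frac{m(x-\lambda)^2+P(\lambda)\mu}{P},\qquad\mathcal B_{12}=\frac{x-\lambda}P.$$

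Eliminating $v$ gives $w''+p_1w'+p_2w=0$, where

$$p_1=-\operatorname{tr}\mathcal B-\frac{\mathcal B_{12}'}{\mathcal B_{12}},\qquad p_2=\det\mathcal B-\mathcal B_{11}'+\mathcal B_{11}\frac{\mathcal B_{12}'}{\mathcal B_{12}}.$$

Here $p_1$ is the coefficient of $w'$ in (2). The function $p_2$ has at most simple poles, has residue $\mu$ at $\lambda$, and satisfies $x^2p_2\to m(m-\theta_0)$ at infinity. There is no logarithm at $\lambda$, since (10) is regular there. Hence this equation is (2).

Let $\mathsf e=\operatorname{diag}(e_1,e_2,e_3)$ and $R_{kl}=\alpha_k+c_k\beta_l$. Then $W'=R(x-\mathsf e)^{-1}W$. The matrix $R$ is affine in $\mu$, hence in $A$, and

$$R_{kk}=\theta_k,\qquad\sum_kR_{kl}=m,\qquad Rc=(m+1-\theta_0)c.$$

Put $X=(x-\mathsf e)^{-1}W$. By induction, $(x-\mathsf e)X^{(j)}=(R-j)X^{(j-1)}$ for $j\ge1$. Therefore $U=(x-\mathsf e)X^{(m)}$ satisfies

$$U'=(R-m)(x-\mathsf e)^{-1}U.\tag{11}$$

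The image of $R-m$ lies in the fixed plane $\Pi=\{\sum U_k=0\}$. The function $U$ also takes values in $\Pi$. For $m\ge1$ this is because $U=(R-m)X^{(m-1)}$, and for $m=0$ because $\sum W_k=mw=0$. Let (9) be the restriction of (11) to $\Pi$.

(1) For $k\ge1$, the residue at $e_k$ kills $\ell_k=\{U\in\Pi:U_k=0\}$ and has trace $\theta_k-m$. At infinity the residue is $-(R-m)|_\Pi$. It has eigenvalue $\theta_0-1$ on $\ell_0=\mathbb Cc$, and its trace is $\theta_0-1+m$. Thus

$$(a_k,b_k)=(0,\,2\theta_k-2m)\quad(k\ge1),\qquad(a_0,b_0)=(2\theta_0-2,\,2m).$$

Since $\sum_{k=1}^3(b_k-a_k)-(b_0-a_0)=-4m\ne2$, the four differences are not all 1.

(2) Let $\dot R=\partial_\mu R$, so that $\dot R_{kl}=P(\lambda)c_k\big(\frac1{e_k-\lambda}-\frac1{e_l-\lambda}\big)$. The diagonal vanishes, which gives $\operatorname{tr}\Theta=0$. For $\{j,k,l\}=\{1,2,3\}$ we have $\dot R_{kl}\dot R_{lk}=P(\lambda)(\lambda-e_j)/P'(e_j)$. Hence

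$$\operatorname{tr}\big[(\dot R(x-\mathsf e)^{-1})^2\big]=\frac{2P(\lambda)}{P(x)}\sum_j\frac{(\lambda-e_j)(x-e_j)}{P'(e_j)}=\frac{2P(\lambda)}{P(x)}.$$

Now multiply by $(d\mu/dA)^2=1/(4P(\lambda))$.

(3) The map $w\mapsto U$ is a differential operator with coefficients rational in $x$. Applied to $\psi_+$ through (8), it gives a meromorphic solution $U_+(z)$ with multipliers $\pm e^{\rho_j}$.

If $U_+=0$, then $X$ is a polynomial in $x$. So is $w$, because $w'=\sum X_k$. This is impossible for non-parabolic $A$. Thus $U_+(z)$ and $U_+(-z)$ are nonzero solutions with different multipliers. Take them as the columns of $Y$. ∎

## 6. The two-point inequality

From now on primes denote $d/dz$, and integrals over $E$ use Euclidean area. For a $2\times2$ matrix $X$, put

$$\langle X\rangle=\operatorname{tr}(\sigma_3X\sigma_3X^*)=|X_{11}|^2+|X_{22}|^2-|X_{12}|^2-|X_{21}|^2.$$

We use this indefinite form because the poles of $Y$ cancel in it.

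**Lemma 7.** *Let $A_1,A_2$ be unitary, possibly equal, with fundamental matrices $Y_1,Y_2$ as in Proposition 6. Fix $k$ and put $t=z-\omega_k/2$. Near $t=0$ there are holomorphic, even, invertible matrices $G_1,G_2$, whose first columns at $t=0$ span $\ell_k$, such that for every matrix $X$,*

$$\langle Y_1^{-1}XY_2\rangle=2\operatorname{Re}\Big(\Gamma_{11}\bar\Gamma_{22}+(t/\bar t)^{a_k-b_k}\,\Gamma_{21}\bar\Gamma_{12}\Big),\qquad\Gamma=G_1^{-1}XG_2.$$

*Proof.* The function $t^2$ is a local coordinate at $e_k$, and the exponents of (9) there do not differ by an integer. So there are fundamental matrices

$$Z_i=G_i\operatorname{diag}(t^{a_k},t^{b_k})=Y_iB_i,$$

with $G_i$ as stated and $B_i$ constant.

By unitarity, $Y_i(\omega_k-z)=Y_i(z)D_i$, where $D_i$ is antidiagonal with entries of modulus one. Thus $D_i^*\sigma_3D_i=-\sigma_3$. The columns of $Z_i$ are even or odd in $t$, so the columns of $B_i$ are eigenvectors of $D_i$ with eigenvalues $\pm1$. They are therefore null vectors for $\sigma_3$.

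After rescaling the columns of $Z_i$, we may assume $B_i^*\sigma_3B_i=\sigma_1$. Then $\langle Y_1^{-1}XY_2\rangle=\operatorname{tr}(\sigma_1\hat X\sigma_1\hat X^*)$, where

$$\hat X=Z_1^{-1}XZ_2=\begin{pmatrix}\Gamma_{11}&t^{b_k-a_k}\Gamma_{12}\\t^{a_k-b_k}\Gamma_{21}&\Gamma_{22}\end{pmatrix}.$$

Expanding the trace gives the formula. ∎

For unitary $A$, define

$$F=Y^{-1}\,\wp'\Theta(\wp)\,Y,\qquad K=-\langle F\rangle=|F_{12}|^2+|F_{21}|^2-2|F_{11}|^2.$$

The function $K$ is doubly periodic.

**Lemma 8.** *The function $K$ is bounded, $\int_EK=2J(A)$, and $J(A)>-\operatorname{Im}\tau$.*

*Proof.* Apply Lemma 7 with $A_1=A_2=A$, $G_1=G_2$ and $X=\wp'\Theta(\wp)$. The matrix $\Gamma$ is odd in $t$ and traceless, and it has at most a simple pole. By Proposition 6(1), its residue kills the first basis vector. So $\Gamma_{12}=O(1/t)$ and the other entries are $O(t)$. Hence, for some constant $c$,

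$$K=\operatorname{Re}\big(c\,(t/\bar t)^{a_k-b_k+1}\big)+O(|t|^2).\tag{12}$$

In particular $K$ is bounded.

The matrix $\Psi=Y^{-1}\partial_AY$ is meromorphic in $z$ and satisfies $\Psi'=F$. Under $z\mapsto z+\omega_j$, the entries $\Psi_{12}$ and $\Psi_{21}$ are multiplied by constants of modulus one, while $\Psi_{11}$ increases by $\partial_A\rho_j$.

Let $E_\varepsilon$ be $E$ with the $\varepsilon$-discs about $E[2]$ removed. For an entry $\phi$ of $\Psi$, Stokes' theorem on a period parallelogram with these discs removed gives $\int_{E_\varepsilon}|\phi'|^2=\frac1{2i}\oint\bar\phi\,d\phi$. If $\phi=\sum\phi_lt^l$ near a half-period, the small circle there contributes

$$-\pi\sum_l l\,|\phi_l|^2\varepsilon^{2l},$$

which has no constant term. The sides of the parallelogram contribute $0$ for $\Psi_{12}$ and $\Psi_{21}$. For $\Psi_{11}$ they contribute $\operatorname{Im}(\overline{\partial_A\rho_1}\,\partial_A\rho_2)=-J$.

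So $\int_{E_\varepsilon}K$ is a Laurent series in $\varepsilon^2$ with finitely many negative powers and constant term $2J$. It has a finite limit as $\varepsilon\to0$, since $K$ is bounded. Hence $\int_EK=2J$.

Finally, Proposition 6(2) gives $F_{11}^2+F_{12}F_{21}=1$. Therefore $K\ge2|F_{12}F_{21}|-2|F_{11}|^2\ge-2$. At a half-period with $b_k-a_k\ne1$, formula (12) shows that $K\not\equiv-2$. Since $E$ has area $\operatorname{Im}\tau$, we get $J>-\operatorname{Im}\tau$. ∎

**Theorem 9.** *Let $A_1\ne A_2$ be unitary. Put $M=Y_1^{-1}Y_2$, with $Y_2$ scaled so that $\det M=1$, and put $H=\langle M\rangle$. Then*

$$J(A_1)+J(A_2)=\frac1{|A_1-A_2|^2}\int_E|H_z|^2>0.$$

*In particular, at most one unitary parameter has $J\le0$.*

*Proof.* Since $\operatorname{tr}\Theta=0$, the determinant of $M$ is constant, so the scaling is possible. The entries of $M$ have multipliers of modulus one, so $H$ is a function on $E\setminus E[2]$.

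Apply Lemma 7 with $X=1$. The line $\ell_k$ is the same for $A_1$ and $A_2$, so $\Gamma_{21}=O(t^2)$. Thus $H$ is bounded and $\nabla H=O(|t|)$ at each half-period.

Put $d=A_2-A_1$. Let $F^{(i)}$ and $K_i$ be the functions $F$ and $K$ for $A_i$. Because (9) is linear in $A$,

$$M'M^{-1}=d\,F^{(1)},\qquad M^{-1}M'=d\,F^{(2)}.\tag{13}$$

Write $M=\begin{pmatrix}M_1&M_2\\M_3&M_4\end{pmatrix}$, $[ij]=M_iM_j'-M_i'M_j$ and $(\epsilon_i)=(1,-1,-1,1)$. Lagrange's identity gives

$$HH_{z\bar z}-|H_z|^2=\sum_{i<j}\epsilon_i\epsilon_j\,|[ij]|^2.$$

From (13) and $\det M=1$ we read off

$$[12]=d\,F^{(1)}_{12},\quad[34]=-d\,F^{(1)}_{21},\quad[24]=-d\,F^{(2)}_{12},\quad[13]=d\,F^{(2)}_{21},$$

$$[14]=-d\,\big(F^{(1)}_{11}+F^{(2)}_{11}\big),\qquad[23]=d\,\big(F^{(1)}_{11}-F^{(2)}_{11}\big).$$

Therefore

$$|H_z|^2-HH_{z\bar z}=|d|^2(K_1+K_2).$$

Integrate over $E_\varepsilon$ and integrate by parts. The boundary terms tend to zero. Lemma 8 then gives $2\int_E|H_z|^2=2|d|^2\big(J(A_1)+J(A_2)\big)$.

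It remains to show that $H$ is not constant. If it were, then $\sum\epsilon_i|M_i'|^2=0$. By polarization,

$$\sum\epsilon_iM_i'(z)\overline{M_i'(z_1)}=0\quad\text{for all }z,z_1.$$

Let $\chi_i$ be the multiplier character of the first column of $Y_i$. The diagonal entries of $M'$ have characters $(\chi_2/\chi_1)^{\pm1}$, and the off-diagonal entries have characters $(\chi_1\chi_2)^{\pm1}$. These two sets are disjoint, because $\chi_1^2\ne1$ and $\chi_2^2\ne1$. So the diagonal and off-diagonal parts of the sum vanish separately. Taking $z=z_1$ gives $M'=0$. By (13), this contradicts $\Theta\ne0$. ∎

## 7. Proof of Theorem 1(a) and (b)

The function $\Xi=\Phi^2$ is single-valued. By (7), it extends continuously to all of $\mathbb C$. Its zeros are the unitary and the parabolic parameters.

By Lemma 4, $\pm\Phi=\operatorname{Re}A+i\operatorname{Re}(A\tau)+O(1)$. The linear part has determinant $-\operatorname{Im}\tau$. So the zeros of $\Xi$ form a bounded set, and $\Xi$ has winding number $-2$ on large circles.

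**The zeros are finite in number.** There are finitely many parabolic parameters, by Lemma 3. Suppose that unitary parameters accumulate at a zero $A_0$.

If $A_0$ is unitary, Lemma 5 shows that one of the sets $\{\operatorname{Re}\rho_j=0\}$ is a smooth analytic arc near $A_0$. The other real part has accumulating zeros on this arc, so it vanishes there identically.

If $A_0$ is parabolic, choose a coordinate $s$ with $\delta=s^k$. By (7), the nearby unitary parameters are the points of the $k$ rays $\{s^k<0\}$ at which $\operatorname{Im}C=0$. The function $\operatorname{Im}C$ is analytic up to the endpoint of each ray, so it vanishes identically on one of them.

In both cases there is an arc of unitary parameters. Along it $J=0$, which contradicts Theorem 9.

**Unitary zeros.** The index of $\Xi$ at a unitary parameter is $2\operatorname{ind}(A)$, where $\operatorname{ind}(A)$ is the local degree of $\Phi$. If $J\ne0$, then $\operatorname{ind}(A)=\operatorname{sgn}J$. If $J=0$, then $d\Phi$ has rank one by Lemma 5. The degree is then that of a real function of one variable, so it lies in $\{-1,0,1\}$.

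Put $D=\sum\operatorname{ind}(A)$, summed over the unitary parameters. By Theorem 9, all terms except at most one equal $1$. Hence

$$D\le N\le D+2,\qquad D\ge-1.\tag{14}$$

**Parabolic zeros.** By Lemma 3, a root of multiplicity $k$ has $\delta=s^k$ in a suitable coordinate. By (7),

$$\pm\Phi=\operatorname{Re}(\gamma_1s^{k/2})+i\operatorname{Re}(\gamma_2s^{k/2}).$$

The real-linear map $\xi\mapsto\operatorname{Re}(\gamma_1\xi)+i\operatorname{Re}(\gamma_2\xi)$ has determinant $\operatorname{Im}(\gamma_1\bar\gamma_2)$. So $\Xi$ has index $\pm k$ at a root of sign $\pm$.

At a root of sign 0, recall that one $\gamma_j$ is identically 1. Then $\operatorname{Re}\rho_j$ vanishes at exactly $k$ points of a small circle. So $\Xi$ meets one of the two real half-axes exactly $k$ times on that circle, and its index has absolute value at most $k$.

**Conclusion.** Adding the indices gives

$$-2=2D+T_+-T_-+t_0,\qquad|t_0|\le T_0.$$

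Since $T_-=2g+2-T_+-T_0$, this yields

$$g-T_+-T_0\le D\le g-T_+.\tag{15}$$

Together, (14) and (15) give (a) and the bound $T_+\le g+1$. If $T_+=g+1$, then $D=-1$. So $N\ne0$ and $N\le1$, which proves (b). ∎

## 8. Proof of Theorem 1(c)

By Theorem 9, it suffices to show that $J(A)\ne0$ implies nondegeneracy. We use the classical passage from Jacobi fields to minimal surfaces [MR].

Let $u$ be given by (6), and let $\varphi$ be real and even with $\Delta\varphi+e^u\varphi=0$. Since $e^u$ is smooth, so is $\varphi$. The function $Q=\varphi_{zz}-u_z\varphi_z$ satisfies $Q_{\bar z}=0$ away from the sources, and it has at most simple poles. It is even, so it has no poles on $E[2]$. Hence $Q=a\kappa+b$ for constants $a,b$.

Define real functions $x_1,x_2,x_3$ by

$$x_1+ix_2=\frac{2f}{1+|f|^2},\qquad x_3=\frac{|f|^2-1}{|f|^2+1}.$$

They satisfy $\Delta x_i+e^ux_i=0$ and $(x_i)_{zz}=u_z(x_i)_z$. Put

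$$X_i=\varphi x_i+4e^{-u}\big(\varphi_z(x_i)_{\bar z}+\varphi_{\bar z}(x_i)_z\big).$$

Then $\varphi=\sum X_ix_i$ and $(X_i)_z=4e^{-u}Q\,(x_i)_{\bar z}$. Explicitly,

$$X_z=\frac Q{2f'}\big(1-f^2,\ i(1+f^2),\ 2f\big).$$

The vector $X$ is real and single-valued around $p$, so the residues of $X_z$ at $p$ are real. For this local computation, rotate the sphere so that $f(p)=0$. The first two components then show that $Q/f'$ has zero residue at $p$.

With $t=z-p$, expansion (5) shows that $1/f'$ is a multiple of $t^{-1}(1+2At+\cdots)$. Also $\kappa=-1/t+O(t)$. Thus $b=2aA$, which means $Q=a\,\partial_AI$.

Return to the original $f=y_+/y_-$, where $y_\pm$ are the solutions of (4) corresponding to $\psi_\pm$. Integrating the identity $(y_-\partial_Ay_+'-y_-'\partial_Ay_+)'=\partial_AI\,y_+y_-$ over a period gives

$$\partial_A\rho_j=\int_{z_0}^{z_0+\omega_j}\partial_AI\,\frac f{f'}\,dz.$$

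Since $X_3$ is doubly periodic, $\operatorname{Re}(a\,\partial_A\rho_j)=0$ for $j=1,2$. If $J\ne0$, this forces $a=0$.

Then $X$ is constant, so $\varphi$ is a linear combination of the $x_i$. Some period rotates $(x_1,x_2)$ nontrivially, so $\varphi$ is a multiple of $x_3$. But $x_3$ is odd, because $f(-z)=1/f(z)$. Hence $\varphi=0$. ∎

## 9. Proof of Theorem 1(d)

**The multipliers determine the equation.** This is known [CKL3], and we include a short proof. Suppose $\psi_+$ and $\tilde\psi_+$ come from two non-parabolic equations (4), possibly with different $p$, and have the same multipliers. Then

$$\psi_+(z)\tilde\psi_+(-z)-\psi_+(-z)\tilde\psi_+(z)$$

is elliptic. It is a constant multiple of $\psi_+\cdot\iota_k\tilde\psi_+-\iota_k\psi_+\cdot\tilde\psi_+$, which involves only products of Frobenius solutions of opposite parity. So it vanishes at $\omega_k/2$ for $k\ge1$ and has at most a simple pole at $0$. It is therefore zero. Thus $f=\tilde f$, and taking Schwarzian derivatives shows that the two equations coincide.

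**Almost every $p$.** Fix $\tau$. Let $\mathcal U\subset(\mathbb R/2\pi\mathbb Z)^2$ be the set of pairs $(\operatorname{Im}\rho_1,\operatorname{Im}\rho_2)$ arising from unitary $(A,p)$. By Lemma 5 and the previous paragraph, $\mathcal U$ is open, and $p$ defines a smooth even map

$$\varpi:\mathcal U\to(E\setminus E[2])/\pm.$$

Inverting the Jacobian matrix in Lemma 5 gives $|\operatorname{Jac}\varpi|=|J|/(4\pi^2)$.

By Sard's theorem and Lemma 5, for almost every $p$ we have $T_0=0$ and $J\ne0$ at every unitary parameter. For such $p$, (15) gives $D=g-T_+$. So $N=g-T_+$ if no unitary parameter has $J<0$, and $N=g-T_++2$ otherwise.

**The lower value occurs.** On the part of $\mathcal U$ where $J<0$, Lemma 8 gives $|J|<\operatorname{Im}\tau$. Since $\varpi$ is even, the image of this part has area at most

$$\frac12\int_{\{J<0\}}\frac{|J|}{4\pi^2}<\frac{\operatorname{Im}\tau}2=\operatorname{area}(E/\pm).$$

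So $N=g-T_+$ on a set of $p$ of positive measure.

**The upper value occurs.** Let $\tau=ib$, $p=\tau/4$ and $|A|\le\frac12$, and let $b\to\infty$. Call a horizontal line *good* if its height is at distance at least $\sqrt b$ from $\frac b4\mathbb Z$. The trigonometric expansions of $\wp$ and $\zeta$ give $I=h^2+o(1)$ uniformly on good lines, where

$$h=A-\tfrac{\pi i}2\quad\text{for }|\operatorname{Im}z|<\tfrac b4,\qquad h=A+\tfrac{\pi i}2\quad\text{for }\tfrac b4<\operatorname{Im}z<\tfrac{3b}4.$$

The horizontal monodromy of (4) on a good line therefore has uniformly separated eigenvalues $e^{\pm h}+o(1)$.

Let $y_+$ be the solution with multiplier $e^h+o(1)$ in the first strip. Its multiplier changes sign on crossing the heights of $\pm p$, and so does $e^h$. Hence $y_+'/y_+=h+o(1)$ on every good line.

On the line $\operatorname{Re}z=\frac14$ the potential $I$ is uniformly bounded. So the heights that are not good change $\log\|(y_+,y_+')\|$ by only $O(\sqrt b)$. Integrating over a vertical period, we obtain

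$$\big(\operatorname{Re}\rho_1,\ b^{-1}\operatorname{Re}\rho_2\big)\longrightarrow(\operatorname{Re}A,\,-\operatorname{Im}A)$$

uniformly in $A$. These functions are harmonic in $A$, so the convergence is $C^1$ on smaller discs.

For large $b$ there is therefore a unitary parameter near $0$ with $J<0$. By the implicit function theorem, it persists for $p$ near $\tau/4$. For almost every such $p$ we have $N=g-T_++2$. ∎

## 10. Proof of Corollary 2

Here $g=2n$, so $N\le2n+2$ by Theorem 1.

Any solution $u$ gives a logarithm-free equation $y''=-\frac12(u_{zz}-\frac12u_z^2)\,y$ with unitary monodromy, singular only at $0$ and $\pm p$. By [KL, Theorems 1.1 and 1.4], such an equation is either (4) or a member of a family with parameter $T\in\mathbb C$. The period monodromy of that member is equivalent to that of the Lamé equation

$$y''=(n(n+1)\wp+B)y,\qquad B=T^2-n(n+1)\wp(p).$$

By [CL], at most $n$ values of $B$ give unitary monodromy (the case $n=1$ is due to Lin and Wang [LW]). This leaves at most $2n$ values of $T$.

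In every case the period monodromy is not scalar. So the solutions attached to one equation form a single family, obtained from (6) by replacing the ratio $f$ of the two common eigenfunctions with $\beta f$, $\beta>0$. There are therefore at most $(2n+2)+2n$ families. ∎

## References

- [B] P. Boalch, *Six results on Painlevé VI*, arXiv:math/0503043.
- [CFL] Z. Chen, E. Fu, C.-S. Lin, *Green functions, Hitchin's formula and curvature equations on tori*, arXiv:2508.17604.
- [CFL2] Z. Chen, E. Fu, C.-S. Lin, *Green functions, Hitchin's formula and curvature equations on tori II: Rectangular torus*, arXiv:2512.05360.
- [CFLS] Z. Chen, E. Fu, C.-S. Lin, Z. Song, *Geometric analysis on rhombus torus: Green function with two singularities*, arXiv:2607.13392.
- [CKL] Z. Chen, T.-J. Kuo, C.-S. Lin, *Solvability of curvature equations with multiple singular sources on torus via Painlevé VI equations*, arXiv preprint, July 2025.
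- [CKL1] Z. Chen, T.-J. Kuo, C.-S. Lin, *The geometry of generalized Lamé equation, I*, J. Math. Pures Appl. 127 (2019), 89–120.
- [CKL3] Z. Chen, T.-J. Kuo, C.-S. Lin, *The geometry of generalized Lamé equation, III: one-to-one of the Riemann–Hilbert correspondence*, Pure Appl. Math. Q. 17 (2021), 1619–1668.
- [CL] Z. Chen, C.-S. Lin, *Structure of critical points of multiple Green functions on flat torus and applications*, arXiv:2610.07830.
- [DR] M. Dettweiler, S. Reiter, *Painlevé equations and the middle convolution*, arXiv:math/0605384.
- [I] K. Iwasaki, *Fuchsian moduli on a Riemann surface: its Poisson structure and Poincaré–Lefschetz duality*, Pacific J. Math. 155 (1992), 319–340.
- [KL] T.-J. Kuo, X. Liang, *Componentwise geometry and monodromy of generalized Lamé equations*, arXiv:2608.22243.
- [LSS] F. Loray, M.-H. Saito, C. Simpson, *Foliations on the moduli space of rank two connections on the projective line minus four points*, arXiv:1012.3612.
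- [LW] C.-S. Lin, C.-L. Wang, *Elliptic functions, Green functions and the mean field equations on tori*, Ann. of Math. 172 (2010), 911–954.
- [MR] S. Montiel, A. Ros, *Schrödinger operators associated to a holomorphic map*, Lecture Notes in Math. 1481, Springer, 1991, 147–174.
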